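\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\ensuremath{\mathbf Z}}
\newcommand{\N}{\ensuremath{\mathbf N}}
\newcommand{\R}{\ensuremath{\mathbf R}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vm}{\mathbf m}
\newcommand{\vx}{\mathbf x}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{{\bf Proof}.\ }
\newcommand{\eop}{$\square$\vspace{.3cm}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Almost every function is the representation function\\
of a set of integers\footnote{2020 Mathematics Subject Classification:
11B13, 11B34, 37A44, 03E15.
Key words and phrases. Representation functions, sumsets, Sidon sets,
weak mixing, analytic sets.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h\geq 2$, and let $r_{A,h}(n)$ count the multisets of $h$ elements of
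$A\subseteq\Z$ with sum $n$. Nathanson proved that every function
$f:\Z\to\N_0\cup\{\infty\}$ with finitely many zeros equals $r_{A,h}$ for
arbitrarily sparse sets $A$. Hegarty showed that the zeros may form any set
of density zero. Here the theorem is extended to zero sets that may have
bounded gaps and density arbitrarily close to $1$. It suffices that $f$ be
positive, apart from a set of density zero, on a typical set of return times
in a weakly mixing system. This leads to an exact description of the ergodic
systems whose sample paths are almost surely representation functions.
They are the weakly mixing systems and, for odd $h$, those whose eigenvalues
are $\pm1$.

For individual functions no Borel criterion is possible. The set of
representation functions is complete analytic, even among the functions with
values $0$ and $1$ whose zeros have upper density less than a given
$\varepsilon>0$. Finally, for almost every $f:\Z\to\{0,1\}$, the greatest
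lower and upper rates of growth of a set $A$ with $r_{A,h}=f$ are determined,
with their exact constants.
\end{abstract}

\section{Representation functions with infinitely many zeros}

Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For $A\subseteq\Z$, the
{\em representation function} $r_{A,h}(n)$ is the number of multisets of $h$
elements of $A$ whose sum is $n$. It belongs to the set $\mathcal F(\Z)$ of
all functions $f:\Z\to\N_0\cup\{\infty\}$. The {\em support} of such a
function is $\supp f=\{n:f(n)>0\}$, and the support of $r_{A,h}$ is the
{\em sumset} $hA$. We put $0A=\{0\}$ and
\[
A(-x,x)=\card(A\cap[-x,x]).
\]
The set $A$ has {\em density zero} if $A(-x,x)=o(x)$. It is a {\em Sidon set
of order $j$} if $r_{A,j}\leq1$, and then it is also a Sidon set of every
smaller order. We write $1_A$ for the indicator function of $A$ and $[x]$ for
the integer part of $x$. Throughout, $h\geq2$.

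Let $\mathcal R(\Z,h)$ be the set of all functions $r_{A,h}$. Call $f$
{\em sparsely representable of order $h$} if, for every nonnegative function
$\varphi$ that tends to infinity, infinitely many sets $A$ satisfy
\[
r_{A,h}=f\qquad\text{and}\qquad A(-x,x)\leq\varphi(x)\quad\text{for all }x\geq0.
\]
Nathanson~\cite[Theorem 1]{nath} proved that every $f$ with finitely many
zeros is sparsely representable. He asked for a description of
$\mathcal R(\Z,h)$ \cite[Problem 2]{nath}, and remarked that a sufficiently
sparse infinite set of zeros is harmless. Hegarty~\cite{hega} proved that
$f\in\mathcal R(\Z,h)$ whenever $f^{-1}(0)$ has density zero, and obtained
the same result for a large class of linear forms. No positive bound on the
density can replace this hypothesis, because $\Z/p\Z$ has subsets with
$(1-o(1))p$ elements that are not sumsets (see Alon~\cite{alon} for $h=2$).

Nevertheless, the zero set can be very large. Our main result,
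Theorem~\ref{t:main}, shows that if $S$ is a typical sample of a nonempty
weakly mixing stationary random set, then {\em every} function that is
positive on $S$, apart from a set of density zero, is sparsely representable
of every order. The case $S=\Z$ gives the two theorems just quoted. For a new
example, fix $L\geq2$ and let the gaps between consecutive elements of $S$ be
$L$ or $L+1$, according to independent tosses of a coin. This process comes
from a finite irreducible aperiodic Markov chain, so it is weakly mixing.
Theorem~\ref{t:main} also allows a periodic component, and shows that the
only obstruction is then a congruence condition. Theorem~\ref{t:converse}
shows that weak mixing is necessary, with one exception for odd $h$.

Section~4 concerns individual zero sets. It gives a sufficient condition that
covers, for instance, all zero sets of lower density zero, and a necessary
and sufficient condition for $h=2$. One would most like an explicit test for
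membership in $\mathcal R(\Z,h)$. Theorem~\ref{t:borel} shows that there is
none, in the sense that $\mathcal R(\Z,h)$ is not a Borel set. Hence it cannot
be defined by a condition on the values of $f$ that quantifies only over
integers.

Nathanson also asked how dense a set with a given representation function can
be \cite[Problem 8]{nath}. For $h=2$ and $f\equiv1$, Cilleruelo and
Nathanson~\cite{cill-nath} obtained $A(-x,x)\geq x^{\sqrt2-1+o(1)}$, while the
known upper bound has exponent $1/2$. By work of Ding and
Wang~\cite{ding-wang}, the supremum of $\limsup A(-x,x)/\sqrt x$ lies between
$1$ and $\sqrt2$. We do not narrow these gaps. Theorem~\ref{t:dense} does
solve both extremal problems, for every $h$, when $f:\Z\to\{0,1\}$ is chosen
at random.

The method of adjoining large integers with a prescribed sum, while keeping a
Sidon set of order $h-1$, is Nathanson's. Like Hegarty, we adjoin $h$ integers
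at a time. Ergodic methods were used in \cite{mrr,kmrr} to find infinite
sumsets inside sets of positive density. Our sumset has to be equal to the
given set, with prescribed multiplicities.

\section{Two lemmas}

Fix a sequence $v_1,v_2,\ldots$ with $|v_j|\leq j$ in which every integer
occurs infinitely often. For $\vm\in\N_0^k$, let $|\vm|$ be the sum of the
coordinates, and put
\[
\M_k=\{\vm\in\N_0^k:|\vm|\leq h\},\qquad \M=\M_h\setminus\{(1,\ldots,1)\}.
\]
Define $\lambda\in\Z^h$ by
\[
\lambda_i=(2h+1)^{i-1}\quad(1\leq i<h),\qquad
\lambda_h=-(\lambda_1+\cdots+\lambda_{h-1}).
\]
Then
\begin{equation}\label{e:lambda}
\text{the integers $\vm\cdot\lambda$, for $\vm\in\M$, are pairwise distinct.}
\end{equation}
Indeed, let $\vm-\vm'=(d_1,\ldots,d_h)$ be orthogonal to $\lambda$. Then
$\sum_{i<h}(d_i-d_h)(2h+1)^{i-1}=0$ with $|d_i-d_h|\leq2h$, so the $d_i$ are
all equal. Both $\vm$ and $\vm'$ have a zero coordinate, so their common
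value is $0$.

Let $F$ be a finite set of integers, and let $D(F)=\bigcup_{j=0}^h jF$.
A tuple $\vx\in\Z^h$ with sum $u$ is a {\em block over $F$} if the sets
\[
\vm\cdot\vx+\bigl(D(F)\cup\{u\}\bigr),\qquad\vm\in\M,
\]
are pairwise disjoint. A tuple $\va\in\Z^k$ is {\em independent of $F$} if the
sets $\vm\cdot\va+D(F)$, for $\vm\in\M_k$, are pairwise disjoint. The new sums
that these tuples create are
\begin{align*}
\Sigma(F,\vx)&=\bigcup_{\vm\in\M\setminus\{0\}}
\bigl(\vm\cdot\vx+(h-|\vm|)F\bigr),\\
\Sigma^*(F,\va)&=\bigcup_{\vm\in\M_k\setminus\{0\}}
\bigl(\vm\cdot\va+(h-|\vm|)F\bigr).
\end{align*}
We write $F\cup\vx$ for the set obtained by adjoining the entries of $\vx$
to $F$. A block over $F$ is also a block over every subset of $F$.

\begin{lemma}\label{l:block}
Let $F$ be a finite set of integers.
\begin{enumerate}
\item[(a)] Let $\vb\in\Z^h$. For all but $O_h((\card(F)+1)^{2h})$ integers
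$c$, the tuple $\vb+c\lambda$ is a block over $F$ with the same sum as $\vb$,
and the $1$-tuple $(c)$ is independent of $F$.
\item[(b)] The entries of a block over $F$, or of a tuple independent of $F$,
are distinct and lie outside $F$.
\item[(c)] Let $F$ be a Sidon set of order $h-1$. If $\vx$ is a block over $F$
with sum $u$, then $F\cup\vx$ is a Sidon set of order $h-1$, and
\[
r_{F\cup\vx,h}=r_{F,h}+1_{\{u\}}+1_{\Sigma(F,\vx)},\qquad
\Sigma(F,\vx)\cap(hF\cup\{u\})=\emptyset.
\]
If $\va$ is independent of $F$, then $F\cup\va$ is a Sidon set of order $h-1$,
and
\[
r_{F\cup\va,h}=r_{F,h}+1_{\Sigma^*(F,\va)},\qquad
\Sigma^*(F,\va)\cap hF=\emptyset.
\]
\end{enumerate}
\end{lemma}

\pf
By (\ref{e:lambda}), each possible failure of disjointness in (a) is a linear
equation in $c$ with nonzero leading coefficient. There are
$O_h(\card(D(F))^2)$ such equations. This proves (a). For (b), use the
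disjointness for the zero vector and the unit vectors, and note that $D(F)$
contains $F\cup\{0\}$.

A sum of $j\leq h$ elements of $F\cup\vx$ has the form $\vm\cdot\vx+t$, where
$\vm\in\M_h$ and $t$ is a sum of $j-|\vm|$ elements of $F$. The vector
$\vm=(1,\ldots,1)$ occurs only for $j=h$, and gives one representation of $u$.
Among the other sums, the value determines $\vm$, and therefore $t$. If
$j-|\vm|\leq h-1$, then $t$ determines the summands taken from $F$. If $j=h$
and $\vm=0$, we get the representations counted by $r_{F,h}$. Sums with
$\vm\in\M\setminus\{0\}$ avoid $D(F)\cup\{u\}$. This proves (c) for $\vx$. The
same argument applies to $\va$, with no exceptional vector.
\eop

Let $S,U\subseteq\Z$. A {\em frame for $(S,U)$} is a sequence of $h$-tuples
$\vx_1,\vx_2,\ldots$ with the following properties, where $F_0=\emptyset$ and
$F_k=F_{k-1}\cup\vx_k$:
\begin{enumerate}
\item[(i)] $\vx_k$ is a block over $F_{k-1}$, and
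$\Sigma(F_{k-1},\vx_k)\subseteq S$;
\item[(ii)] every $u\in U$ is the sum of $\vx_k$ for infinitely many $k$.
\end{enumerate}

\begin{lemma}\label{l:frame}
If there is a frame for $(S,U)$, then every $f\in\mathcal F(\Z)$ with
$S\subseteq\supp f\subseteq U$ is sparsely representable of order $h$.
\end{lemma}

\pf
Choose positive integers $w_1<w_2<\cdots$ such that $\varphi(x)\geq hj$ for
$x\geq w_j$. Let $A_0=\emptyset$. If $r_{A_{j-1},h}(v_j)\geq f(v_j)$, put
$A_j=A_{j-1}$. Otherwise $v_j\in U$. The blocks of the frame are pairwise
disjoint, so there is a block $\vx_k$, later than all those already used, with
sum $v_j$ and with all entries at least $w_j$ in absolute value. Put
$A_j=A_{j-1}\cup\vx_k$.

Since $A_{j-1}\subseteq F_{k-1}$, the tuple $\vx_k$ is a block over $A_{j-1}$,
and $f\geq1$ on $\Sigma(A_{j-1},\vx_k)$. By Lemma~\ref{l:block} and induction,
$A_j$ is a Sidon set of order $h-1$ and $r_{A_j,h}\leq f$. Hence
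$A=\bigcup_jA_j$ satisfies $r_{A,h}\leq f$. If $r_{A,h}(u)<f(u)$, then $u$
received a new representation at every step with $v_j=u$. Thus
$r_{A,h}(u)=\infty$, a contradiction. Therefore $r_{A,h}=f$.

We have $A(-x,x)=0$ for $x<w_1$, and $A(-x,x)\leq hj\leq\varphi(x)$ for
$w_j\leq x<w_{j+1}$. By (i) the set $S$ is nonempty, and hence so is $A$.
Since $w_1$ can be arbitrarily large, we obtain infinitely many sets $A$.
\eop

\section{Construction of sparse sets}

A {\em system} $(X,\mu,T)$ is a standard probability space with an invertible
measure-preserving transformation. An {\em eigenfunction} with
{\em eigenvalue} $\zeta$ is a nonzero $g\in L^2(\mu)$ with $g\circ T=\zeta g$.
The system is {\em weakly mixing} if every eigenfunction is constant. For
measurable $E\subseteq X$ and $\omega\in X$, the set of {\em return times} is
\[
S_E(\omega)=\{n\in\Z:T^n\omega\in E\}.
\]
Every stationary random set of integers has this form.

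We use Furstenberg's theorem on weak mixing of all orders~\cite{furs}, in the
following form, which is the linear case of Bergelson's theorem~\cite{berg}.
If $(Y,\nu,R)$ is weakly mixing, $k_1,\ldots,k_s$ are distinct nonzero
integers, and $g_1,\ldots,g_s\in L^\infty(\nu)$, then
\begin{equation}\label{e:furst}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^s g_i\circ R^{k_in}
=\prod_{i=1}^s\int g_i\,d\nu\qquad\text{in }L^2(\nu).
\end{equation}

\begin{theorem}\label{t:main}
Let $(X,\mu,T)$ be an ergodic system with exactly $q<\infty$ eigenvalues, and
let $\mu(E)>0$. For almost every $\omega$, the set $S=S_E(\omega)$ has the
following property. Let $\mathcal F_S$ consist of all $f\in\mathcal F(\Z)$
such that $\supp f\subseteq S+q\Z$ and $S\setminus\supp f$ has density zero.
Then, for every $h\geq2$, the following are equivalent:
\begin{enumerate}
\item[(a)] the image of $S$ in $\Z/q\Z$ is the $h$-fold sumset of a subset of
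$\Z/q\Z$;
\item[(b)] some function in $\mathcal F_S$ belongs to $\mathcal R(\Z,h)$;
\item[(c)] every function in $\mathcal F_S$ is sparsely representable of
order $h$.
\end{enumerate}
In particular, if the system is weakly mixing, so that $q=1$, then every
function that is positive on $S$ apart from a set of density zero is sparsely
representable of every order $h\geq2$.
\end{theorem}

\pf
The eigenvalues of an ergodic system are simple and form a group, so here
they are the $q$th roots of unity. The level sets of an eigenfunction for
$e^{2\pi i/q}$ partition $X$, up to a null set, into $q$ sets that $T$ permutes
cyclically. Every eigenfunction of $T$ is constant on each of them. An
eigenfunction of $R=T^q$ is a linear combination of eigenfunctions of $T$, so
$R$ is weakly mixing on each of these sets. Let $Y$ be one of them, with
normalized measure $\nu$. It is enough to treat almost every $\omega\in Y$.

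For a finite set $P\subseteq\Z$, let
\[
E(P)=\{\omega\in Y:P\subseteq S_E(\omega)\},
\]
and call $P$ {\em possible} if $\nu(E(P))>0$. Since $E(P+qn)=R^{-n}E(P)$, this
property is invariant under translation by multiples of $q$. Let
$P_0,P_1,\ldots,P_s$ be possible sets, and let $k_1,\ldots,k_s$ be distinct
nonzero integers. We need two facts.
\begin{enumerate}
\item[(A)] The set $P_0\cup\bigcup_{i=1}^s(P_i+qk_in)$ is possible for all
$n\in\N$ outside a set of density zero.
\item[(B)] For almost every $\omega\in Y$, the integers $n\in\N$ with
$\bigcup_{i=1}^s(P_i+qk_in)\subseteq S_E(\omega)$ form a set of positive upper
density.
\end{enumerate}
To prove (A), let
\[
a_n=\nu\Bigl(E(P_0)\cap\bigcap_{i=1}^sR^{-k_in}E(P_i)\Bigr),\qquad
a=\prod_{i=0}^s\nu(E(P_i))>0.
\]
By (\ref{e:furst}), the mean value of $a_n$ is $a$. The transformation
$R\times R$ is also weakly mixing, and (\ref{e:furst}) applied to it shows that
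the mean value of $a_n^2$ is $a^2$. Thus $(a_n-a)^2$ has mean value $0$, and
$a_n=0$ only on a set of density zero. To prove (B), apply (\ref{e:furst}) with
$g_i=1_{E(P_i)}$, and pass to a subsequence that converges almost everywhere.

Let $U$ be the set of integers $u$ for which $\{u\}$ is possible. It is a
nonempty union of residue classes modulo $q$, and it contains $S_E(\omega)$
for almost every $\omega\in Y$. Fix such an $\omega$ for which (B) holds for
all of the countably many choices of the $P_i$ and $k_i$, and let
$S=S_E(\omega)$. By (B) with $s=1$, the set $S$ has positive upper density in
every residue class contained in $U$. Hence
\[
S+q\Z=\supp f+q\Z=U\qquad\text{for all }f\in\mathcal F_S.
\]
Reduction modulo $q$ now shows that (b) implies (a). Since
$1_S\in\mathcal F_S$, (c) implies (b).

Assume (a). Then $U=hV$, where $V$ is a union of residue classes modulo $q$.
Let $f\in\mathcal F_S$. By Lemma~\ref{l:frame}, it suffices to construct a frame
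for $(S\cap\supp f,U)$. Many finite patterns may never occur in $S$, so a
careless choice of one block could make all later blocks impossible. To
prevent this, call a finite set $F$ {\em extendable} if
\begin{equation}\label{e:extend}
jF+t\text{ is possible whenever }0\leq j\leq h-1\text{ and }t\in(h-j)V.
\end{equation}
Only the residue of $t$ modulo $q$ matters, so these are finitely many
conditions. The empty set is extendable, because $hV=U$.

Let $F$ be extendable and $u\in U$. Choose $\vb\in V^h$ with sum $u$, and
consider
\[
\vx=\vb+qn\lambda,\qquad n\in\N.
\]
For $j$ and $t$ as in (\ref{e:extend}), we have
\[
j(F\cup\vx)+t=\bigcup_{\vm\in\M,\ |\vm|\leq j}
\Bigl(\bigl((j-|\vm|)F+\vm\cdot\vb+t\bigr)+qn\,\vm\cdot\lambda\Bigr).
\]
Each set $(j-|\vm|)F+\vm\cdot\vb+t$ is possible, since
$\vm\cdot\vb+t\in(h-j+|\vm|)V$. By (\ref{e:lambda}) and (A), the set $F\cup\vx$
is extendable for all $n$ outside a set of density zero. Similarly,
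\[
\Sigma(F,\vx)=\bigcup_{\vm\in\M\setminus\{0\}}
\Bigl(\bigl((h-|\vm|)F+\vm\cdot\vb\bigr)+qn\,\vm\cdot\lambda\Bigr),
\]
and each set $(h-|\vm|)F+\vm\cdot\vb$ is possible by (\ref{e:extend}). By
(\ref{e:lambda}) and (B), we have $\Sigma(F,\vx)\subseteq S$ for a set of $n$
of positive upper density. The elements of $\Sigma(F,\vx)$ are given by
finitely many nonconstant linear functions of $n$, so they avoid
$S\setminus\supp f$ for all $n$ outside a set of density zero. Finally, $\vx$
is a block over $F$ for all but finitely many $n$.

Thus there is a block $\vx$ over $F$ with sum $u$ such that
$\Sigma(F,\vx)\subseteq S\cap\supp f$ and $F\cup\vx$ is extendable. Starting
from the empty set, we repeat this step, with $u$ taking every value in $U$
infinitely often. This gives the required frame.
\eop

We can now decide exactly which ergodic systems produce representation
functions.

\begin{theorem}\label{t:converse}
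Let $(X,\mu,T)$ be an ergodic system and $h\geq2$. The following are
equivalent:
\begin{enumerate}
\item[(a)] for every measurable $g:X\to\N_0\cup\{\infty\}$, the function
$n\mapsto g(T^n\omega)$ belongs to $\mathcal R(\Z,h)$ for almost every $\omega$;
\item[(b)] the system is weakly mixing, or $h$ is odd and the eigenvalues are
exactly $1$ and $-1$.
\end{enumerate}
\end{theorem}

\pf
Assume (b), and let $E=\{g>0\}$. If $\mu(E)=0$, take $A=\emptyset$. Otherwise
Theorem~\ref{t:main} applies, because for odd $h$ every subset of $\Z/2\Z$ is
its own $h$-fold sumset.

Assume that (b) fails. Suppose first that $h$ is even and $-1$ is an
eigenvalue. Then there is a set $E$ such that $S_E(\omega)$ is the set of odd
integers with probability $1/2$. This is not a set $hA$, since $ha$ is even
for $a\in A$. So (a) fails for $g=1_E$.

In every other case there is an eigenvalue different from $\pm1$. Thus there
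are $\alpha\in\R/\Z$ with $2\alpha\neq0$ and a measurable map $\theta:X\to\R/\Z$
with $\theta\circ T=\theta+\alpha$ almost everywhere. Write $\|\cdot\|$ for the
distance to $0$ in $\R/\Z$, and let
\[
\eta=\tfrac14\min(\|\alpha\|,\|2\alpha\|).
\]
Choose an arc $J$ of length $\eta$ with $\mu(\theta^{-1}(J))>0$, and let
$E=\theta^{-1}(J\cup(J+\alpha))$. For almost every $\omega$, the map
$\psi(n)=\theta(\omega)+n\alpha$ sends $S_E(\omega)$ into the union of the
disjoint arcs $J$ and $J+\alpha$, and its image meets both.

Suppose that $S_E(\omega)=hA$. Pass from a sum mapped into $J$ to a sum mapped
into $J+\alpha$ by changing one summand at a time. At some step we obtain
$a,a'\in A$ such that $d=a'-a$ satisfies $\|d\alpha-\alpha\|\leq\eta$. The
integers $ha$, $ha+d$, and $ha+2d$ belong to $hA$, and their images under
$\psi$ are at mutual distances at least $2\eta$. These three points cannot lie
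in two arcs of length $\eta$. Again (a) fails for $g=1_E$.
\eop

\section{Prescribed zero sets}

Following Bergelson and Moreira~\cite{berg-more}, call $S\subseteq\Z$
{\em affinely thick} if for every $N$ there is an integer $c$ such that
\begin{equation}\label{e:thick}
mc+t\in S\qquad\text{for all integers $m,t$ with $0<|m|\leq N$ and $|t|\leq N$.}
\end{equation}
Hegarty uses his density hypothesis to find patterns of this kind. The
patterns alone suffice.

\begin{theorem}\label{t:thick}
If $\supp f$ is affinely thick, then $f$ is sparsely representable of every
order $h\geq2$. This applies whenever $Z=f^{-1}(0)$ satisfies
$\liminf_{x\to\infty}Z(-x,x)/x=0$.
\end{theorem}

\pf
Let $S=\supp f$. If $c$ satisfies (\ref{e:thick}) with $N(L+1)$ in place of $N$,
then $c,c+1,\ldots,c+L$ satisfy (\ref{e:thick}). So (\ref{e:thick}) has
infinitely many solutions. Given a finite set $F$ and an integer $u$, let
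$\vx=(0,\ldots,0,u)+c\lambda$. If $N$ is large in terms of $F$, $u$, and $h$,
then (\ref{e:thick}) implies $\Sigma(F,\vx)\subseteq S$. By
Lemma~\ref{l:block}(a) we can therefore construct a frame for $(S,\Z)$, and
Lemma~\ref{l:frame} applies.

For the last assertion, at most $2N(2N+1)Z(-x,x)$ of the positive integers
$c\leq x/N-1$ violate (\ref{e:thick}).
\eop

For example, the zero set may be the set of squarefree integers, since the
Chinese remainder theorem makes each $mc+t$ divisible by the square of a
different large prime. Also, there are arbitrarily sparse affinely thick sets
$S$. For such a set and for every $f\in\mathcal F(\Z)$, with no hypothesis at
all, $\max(f,1_S)$ is a representation function that agrees with $f$
outside $S$.

For order $2$, a single function decides whether Nathanson's theorem holds
with a given zero set.

\begin{theorem}\label{t:two}
Let $S$ be a nonempty set of integers. Every function with support $S$ is
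sparsely representable of order $2$ if and only if the function equal to
$\infty$ on $S$ and to $0$ elsewhere belongs to $\mathcal R(\Z,2)$.
\end{theorem}

\pf
Necessity is clear. Conversely, let this function be $r_{B,2}$. Here
$\lambda=(1,-1)$. For each $u\in S$, infinitely many pairs $(0,u)+c\lambda$
have both entries in $B$. Since $2B=S$, Lemma~\ref{l:block}(a) gives a frame
for $(S,S)$ made of such pairs, and Lemma~\ref{l:frame} applies.
\eop

This criterion still asserts the existence of an infinite set. We show next
that this cannot be avoided, for any $h$. A finite counterpart is the theorem
of Abboud, Fischer, Safier, and Wallheimer~\cite{afsw} that recognizing sumsets
is NP-complete.

A {\em node} is a nonempty finite sequence of positive integers. Two nodes are
{\em comparable} if one is an initial segment of the other. A {\em tree} is a
set of nodes closed under taking nonempty initial segments. It has an
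{\em infinite branch} if it contains infinitely many pairwise comparable
nodes. Give the set of trees, the set of subsets of $\Z$, and $\mathcal F(\Z)$
their product topologies, with discrete factors. The trees with an infinite
branch form a complete analytic set, and in particular not a Borel set
\cite[Theorem 27.1]{kech}.

\begin{theorem}\label{t:borel}
Let $h\geq2$ and $\varepsilon>0$. There are a periodic set $Y\subseteq\Z$ of
density less than $\varepsilon$ and a continuous map $\tau\mapsto S_\tau$ from
trees to sets of integers containing $\Z\setminus Y$ such that:
\begin{enumerate}
\item[(a)] if $\tau$ has an infinite branch, then every function that is
positive on $S_\tau$ is sparsely representable of order $h$;
\item[(b)] if $\tau$ has no infinite branch, then no function with support
$S_\tau$ belongs to $\mathcal R(\Z,h)$.
\end{enumerate}
Consequently $\mathcal R(\Z,h)$ and $\{hA:A\subseteq\Z\}$ are complete analytic
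sets, and are not Borel.
\end{theorem}

\pf
Choose a prime $p_1>2/\varepsilon$, then $k$ with $2^k>p_1$, and then larger
primes $p_2<\cdots<p_k$ with $\sum_{j=1}^k1/p_j<\varepsilon$. Let
\[
q=p_1\cdots p_k,\qquad Y=\{n\in\Z:\gcd(n,q)>1\}.
\]
Then $Y$ has density less than $\varepsilon$, and it consists of at least
$q/p_1>q/2^k$ residue classes modulo $q$.

List the nodes as $z_1,z_2,\ldots$, each after its proper initial segments.
Put $R_0=0$. For $i\geq1$, let $j$ be the length of $z_i$. By
(\ref{e:lambda}) and Lemma~\ref{l:block}(a), we can choose a block $\vx_i$ with
sum $v_j$ over the set of all entries of $\vx_1,\ldots,\vx_{i-1}$, such that
\[
|(\vm-\vm')\cdot\vx_i|>2R_{i-1}\qquad\text{for all distinct }\vm,\vm'\in\M.
\]
Let $H_i$ be the largest absolute value of an entry of $\vx_1,\ldots,\vx_i$.
Choose a {\em marker} $y_i\in Y$ with $y_i\geq2hH_i$, and put $R_i=2y_i$. We
arrange that every residue class in $Y$ contains infinitely many markers.

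A {\em mixed sum} is an expression
\[
\sigma=\sum_i\vm_i\cdot\vx_i,\qquad\vm_i\in\M,\qquad\sum_i|\vm_i|=h.
\]
Its {\em nodes} are the $z_i$ with $\vm_i\neq0$, and its {\em top node} is the
one of largest index. If $i$ is the largest index at which the coefficients
of two mixed sums $\sigma$ and $\sigma'$ differ, then the earlier indices
contribute at most $R_{i-1}$ to $|\sigma-\sigma'|$, and so
\begin{equation}\label{e:scale}
R_{i-1}<|\sigma-\sigma'|\leq R_i.
\end{equation}
In particular, an integer is a mixed sum in at most one way. Likewise,
$R_{i-1}<|\sigma|\leq y_i/2$ if $\sigma$ has top node $z_i$. It follows that
\begin{equation}\label{e:isolated}
|y_i-n|\geq y_i/2\qquad\text{if $n$ is a mixed sum or another marker.}
\end{equation}

Let $G_\tau$ consist of all markers and of all mixed sums whose nodes are
pairwise comparable and belong to $\tau$. Define
\[
S_\tau=(\Z\setminus Y)\cup G_\tau.
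\]
Whether a given integer lies in $S_\tau$ depends on at most $h$ nodes, so the
map is continuous. An infinite branch of $\tau$ has one node of each length,
and the blocks attached to these nodes form a frame for $(S_\tau,\Z)$.
Lemma~\ref{l:frame} gives (a).

Now suppose that $\tau$ has no infinite branch. We first show that
\begin{equation}\label{e:noBC}
\text{$G_\tau$ contains no sumset $B+C$ with $B$ and $C$ both infinite.}
\end{equation}
Suppose that it does, and fix $b_0\in B$. For $b\in B\setminus\{b_0\}$, define
$i(b)$ by $R_{i(b)-1}<|b-b_0|\leq R_{i(b)}$. Let $c\in C$, with $|c|$ large in
terms of $b$ and $b_0$. By (\ref{e:isolated}), both $b+c$ and $b_0+c$ are mixed
sums. By (\ref{e:scale}), the last index at which they differ is $i(b)$. Their
top nodes have larger index, and therefore coincide. The node $z_{i(b)}$
occurs in one of the two sums. Hence it belongs to $\tau$ and is an initial
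segment of the top node of $b_0+c$. Using the same $c$ for two elements $b$
and $b'$, we see that $z_{i(b)}$ and $z_{i(b')}$ are comparable. Since $i(b)$
takes infinitely many values, $\tau$ has an infinite branch. This
contradiction proves (\ref{e:noBC}).

Suppose that $S_\tau=hA$. Let $I$ be the set of residue classes modulo $q$ that
contain infinitely many elements of $A$. Let $A'$ be the part of $A$ in these
classes, so that $A''=A\setminus A'$ is finite. A representation of an element
of $Y$ has at most one summand from $A'$. Otherwise we could vary two summands
within their residue classes, and obtain a sumset of two infinite sets in
$S_\tau\cap Y\subseteq G_\tau$.

Fix $a_0\in A$. It follows that no element of $2A'+(h-2)a_0$ is divisible by
$p_j$. So the image $I_j$ of $I$ in $\Z/p_j\Z$ is disjoint from
$-(h-2)a_0-I_j$, and $\card(I_j)\leq p_j/2$. By the Chinese remainder theorem,
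\[
\card(I)\leq q/2^k.
\]
Every large marker has the form $a+t$ with $a\in A'$ and $t$ in the finite set
$(h-1)A''$. Thus for each residue class $w$ in $Y$ there are a class
$\rho_w\in I$ and an integer $t_w\in(h-1)A''$ such that $a+t_w$ is a marker in
$w$ for infinitely many $a\in A\cap\rho_w$. Since $Y$ has more than $q/2^k$
classes, we have $\rho_w=\rho_{w'}$ for some $w\neq w'$, and then
$t_w\neq t_{w'}$. For each of the infinitely many markers $a+t_w$, the integer
$a+t_{w'}$ lies in $S_\tau\cap w'\subseteq G_\tau$. This contradicts
(\ref{e:isolated}), and proves (b).

The maps $A\mapsto r_{A,h}$ and $A\mapsto hA$ are Borel, so their images are
analytic. The continuous maps $\tau\mapsto1_{S_\tau}$ and $\tau\mapsto S_\tau$
show that these images are complete analytic.
\eop

\section{The densest sets for almost every function}

Fix $0<p<1$ and put $\ell=\log(1/p)$. Let the values $f(n)$ be independent,
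equal to $1$ with probability $p$ and to $0$ otherwise, and let $S=\supp f$.
By Theorem~\ref{t:main}, $f$ is almost surely a representation function. The
moment arguments below are modelled on those of Bollob\'as and
Erd\H os~\cite{boll-erdo} for cliques in random graphs.

\begin{theorem}\label{t:dense}
Almost surely,
\begin{align*}
\max_{A}\ \liminf_{x\to\infty}\frac{A(-x,x)^{h-1}}{\log x}&=\frac{(h-1)!}{\ell},\\
\max_{A}\ \limsup_{x\to\infty}\frac{A(-x,x)^{h-1}}{\log x}&=\frac{h!}{\ell},
\end{align*}
where $A$ runs over the sets of integers with $r_{A,h}=f$. Both maxima are
attained.
\end{theorem}

\pf
{\em Upper bounds.} A set $A$ with $r_{A,h}=f$ is a Sidon set of order $h$, and
is almost surely infinite. List it so that $|a_1|\leq|a_2|\leq\cdots$. A fixed
Sidon set of order $h$ with $k$ elements has at least $k^h/h!$ sums, and these
all lie in $S$ with probability at most $\exp(-\ell k^h/h!)$.

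If the lower limit exceeds $(h-1)!/\ell$, then for some rational $\rho\in(0,1)$
and some $M\in\N$ we have
\[
|a_j|\leq M\exp\bigl(\rho\ell j^{h-1}/(h-1)!\bigr)\qquad\text{for all }j.
\]
For fixed $\rho$ and $M$ there are at most $(3M)^k\exp(\rho\ell(k+1)^h/h!)$
choices of $a_1,\ldots,a_k$. Letting $k\to\infty$, we see that such a set $A$
exists with probability zero.

Next let $x_k=\exp(\rho\ell k^{h-1}/h!)$. The probability that some $A$ has
$|a_k|\leq x_k$ is at most $(3x_k)^k\exp(-\ell k^h/h!)$, which is summable
in $k$. By the Borel--Cantelli lemma, almost surely every upper limit is at
most $h!/(\rho\ell)$. Now let $\rho\to1$.

\medskip
{\em A supply of patterns.} Put $\Lambda=h\max_i|\lambda_i|$ and
$L_s=\exp(\ell s+\sqrt s)$. We claim that, almost surely, the following holds
for all large integers $s$.
\begin{enumerate}
\item[$(*)$] For every family of at most $s$ pairs of integers $(m,t)$ with
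$0<|m|\leq\Lambda$ and $|t|\leq e^{s^2}$, at least $e^{\sqrt s}/(4s^2)$
integers $c\in[1,L_s]$ satisfy $mc+t\in S$ for every pair in the family.
\end{enumerate}
Fix a family, and let $P_c$ be its set of values at $c$. Each $P_c$ meets
$P_{c'}$ for at most $s^2$ values of $c'$. So we can select at least
$L_s/(2s^2)$ integers $c\in[1,L_s]$ for which the sets $P_c$ are pairwise
disjoint. The events $P_c\subseteq S$ are then independent, each of
probability at least $p^s$. By Chernoff's inequality, the family violates
$(*)$ with probability at most $\exp(-e^{\sqrt s}/(16s^2))$. There are
$\exp(O(s^3))$ families, so the claim follows from the Borel--Cantelli lemma.

\medskip
{\em The lower limit.} Let
\[
s_i=s_0+\left[\frac{(i+h\sqrt i+2h)^{h-1}}{(h-1)!}\right]\qquad(i\geq1),
\]
where $s_0$ is a large integer. Start with $A_0=\emptyset$. At step $i$, if
$i=j^2$ and $r_{A_{i-1},h}(v_j)<f(v_j)$, we adjoin a block
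$(0,\ldots,0,v_j)+c\lambda$ with $1\leq c\leq L_{hs_i}$. Otherwise we adjoin a
single integer $c$, independent of $A_{i-1}$, with $1\leq c\leq L_{s_i}$. In
both cases we require that the set $\Sigma$ or $\Sigma^*$ of new sums lie
in $S$.

To see that this can be done, note that $\card(A_{i-1})\leq i+h\sqrt i$. Hence
at most $s_i$ multisets of size $h$ contain a given new element. The new sums
are therefore given by at most $hs_i$ expressions $mc+t$ in the first case,
and at most $s_i$ in the second, with $0<|m|\leq\Lambda$. The earlier elements
have absolute value at most $i+\Lambda L_{hs_i}$, so $|t|\leq\exp(O(s_i))$.
Lemma~\ref{l:block}(a) excludes $O(s_i^{2h})$ values of $c$. The implied
constants depend only on $h$ and $p$, so $(*)$ supplies a suitable $c$ at every
step if $s_0$ is large enough.

As in Lemma~\ref{l:frame}, the set $A=\bigcup_iA_i$ satisfies $r_{A,h}=f$. It
has at least $i-\sqrt i$ elements in $[1,L_{s_i}]$, and
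$\log L_{s_i}\sim\ell i^{h-1}/(h-1)!$. Hence it attains the first maximum.

\medskip
{\em The upper limit.} Fix a finite set $F$ and a rational $\eta>0$. Let
$k\to\infty$, and put
\[
x=\left[\exp\bigl((1+\eta)\ell k^{h-1}/h!\bigr)\right].
\]
All but $O(k^{2h}x^{k-1})$ of the tuples $\va\in\{1,\ldots,x\}^k$ are
independent of $F$. For such a tuple, the elements $\vm\cdot\va+t$ of
$\Sigma^*(F,\va)$ correspond bijectively to the pairs $(\vm,t)$ with
$\vm\in\M_k\setminus\{0\}$ and $t\in(h-|\vm|)F$. Let $s=O(k^h)$ be the number
of these pairs. Let $W$ count the independent tuples with
$\Sigma^*(F,\va)\subseteq S$. Then $\mathbf EW\sim x^kp^s$.

Given two independent tuples $\va$ and $\va'$, consider the pairs $(\vm,t)$
for which $\vm\cdot\va'+t\in\Sigma^*(F,\va)$. Let $d$ be the dimension of the
space spanned by their vectors $\vm$. For fixed $\va$ and $d$ there are at most
$s^{2d}x^{k-d}$ tuples $\va'$, since $d$ pairs with linearly independent
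vectors, together with their values, give $d$ independent linear equations
for $\va'$.

If $d=0$, the two sets of sums are disjoint. If $d\geq1$, some $d$ coordinates
determine each vector in the span. Each of the pairs is then determined by a
multiset of at most $h$ objects taken from these $d$ coordinates and from $F$.
With $K=\card(F)+h$, it follows that
\[
\card\bigl(\Sigma^*(F,\va)\cap\Sigma^*(F,\va')\bigr)
\leq\frac{(d+K)^h}{h!}
\leq d\left(1+\frac\eta2\right)\frac{k^{h-1}}{h!}
\]
for large $k$. For the second inequality it is enough to check $d=1$ and $d=k$,
because $(d+K)^h/d$ is convex. Therefore
\[
\mathbf EW^2\leq x^{2k}p^{2s}\sum_{d=0}^k
\left(\frac{s^2}{x}\exp\Bigl(\bigl(1+\tfrac\eta2\bigr)\ell k^{h-1}/h!\Bigr)\right)^d
=(1+o(1))x^{2k}p^{2s}.
\]
So the probability that $W>0$ tends to $1$. Almost surely, then, for every $F$
and every rational $\eta>0$ we have $W>0$ for infinitely many $k$.

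Start again from the empty set. At step $j$, if $v_j$ has fewer than $f(v_j)$
representations, use $(*)$ with $s$ large to adjoin a block with sum $v_j$
whose new sums lie in $S$. Then adjoin an independent tuple counted by $W$,
with $\eta=1/j$ and $k\geq j$. By Lemma~\ref{l:block}, the resulting set $A$ has
$r_{A,h}=f$. At the value of $x$ used in step $j$,
\[
A(-x,x)^{h-1}\geq k^{h-1}\geq\frac{h!\log x}{(1+1/j)\ell}.
\]
Hence $A$ attains the second maximum.
\eop

\section{Open problems}

\begin{enumerate}
\item
In an ergodic system with infinitely many eigenvalues, some sets of return
times are not sumsets, by the proof of Theorem~\ref{t:converse}. For which
sets $E$ is it almost surely true that every function with support
$S_E(\omega)$ is a representation function? We do not know the answer even for
an irrational rotation of the circle.

\item
Find an analogue of Theorem~\ref{t:two} for $h\geq3$. In particular, if every
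function with support $S\neq\emptyset$ belongs to $\mathcal R(\Z,h)$, must every
such function be sparsely representable?

\item
The constants in Theorem~\ref{t:dense} tend to infinity as $p\to1$. The case
$p=1$ remains open: is there a set with $r_{A,h}\equiv1$ and
$A(-x,x)=x^{1/h+o(1)}$?
\end{enumerate}

\end{document}
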